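\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mir}{\text{mirror}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf The Amplitude/Wilson Loop Duality Beyond $\cO(\e)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In planar $\mathcal N=4$ super-Yang-Mills theory, two-loop MHV amplitudes with four and five legs were found numerically to match lightlike Wilson loops through $\cO(\e)$ in dimensional regularization, up to a constant. We determine how far this agreement goes at four points. We compute the two-loop four-edged Wilson loop to all orders in $\e$, and show that its difference from the amplitude obeys an exact pair of first-order equations. These prove the $\cO(\e)$ agreement analytically, with the constant $-3\zeta_5$. They also show that the duality fails at $\cO(\e^2)$, by an explicit harmonic polylogarithm of weight six.
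\end{abstract}

\section{Introduction}

Planar MHV amplitudes in $\mathcal N=4$ super-Yang-Mills theory are dual to Wilson loops on lightlike polygons. The relation was found at strong coupling \cite{am}, then at one loop \cite{dks,bht} and two loops \cite{dhks4,dhks5,six}, and was later understood for four-dimensional integrands \cite{integrand}. It is a statement about finite parts. The amplitude is regulated in $4-2\e$ dimensions and the Wilson loop in $4+2\e$, so there is no evident reason for terms that vanish with $\e$ to agree.

Brandhuber, Heslop, Katsaroumpas, Nguyen, Spence, Spradlin and Travaglini \cite{surprise} discovered that some of them do. At two loops, for four points and for the parity-even part at five points, the $\cO(\e)$ terms differ only by a constant. Their evidence was numerical at five points. At four points they evaluated all but one of the Wilson loop diagrams exactly in $\e$. The exception was the ``hard'' diagram, in which a three-gluon vertex joins three different edges, and its $\cO(\e)$ term was obtained numerically. At one loop the four-point duality is exact in $\e$, so their result raises the possibility that it is exact at two loops as well.

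The amplitude side of this question is under control. The double box is known as an expansion in $\e$ \cite{smirnov,bds}, through an exact differential equation \cite{henn}, and recently in closed form \cite{bargiela}. To our knowledge the two-loop Wilson loop has not been computed beyond $\cO(\e)$. Here we compute it exactly. The main step is a deformation of the contour that lengthens two edges without turning them, so that the derivative of the hard diagram is a boundary term.\footnote{Differentiating a Wilson loop with respect to its shape is an old idea; see \cite{mc} for the lightlike quadrilateral. We take the canonical form of the equations, and the use of regularity at $u=0$ as a boundary condition, from \cite{henn}.} Comparing with the amplitude, we find that the agreement of \cite{surprise} holds analytically and stops at the very next order.

Section 2 fixes notation and states the results. Sections 3 and 4 treat the amplitude and the Wilson loop, and Section 5 solves the one new integral that the latter requires. Section 6 makes the comparison. The simpler diagrams and the integration constants are worked out in two appendices.

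\section{Review and Summary of Main Results}

We use the normalizations of \cite{surprise,abhkst}, with dimensional reduction, large $N$ and small $\e<0$. Let $M^{(\ell)}$ be the $\ell$-loop four-point amplitude divided by the tree, let $W^{(\ell)}$ be the $\ell$-loop Wilson loop, and let $w^{(2)}=W^{(2)}-\frac12(W^{(1)})^2$. The remainders $E$ and $E_{\rm WL}$ are defined by
\begin{align}
M^{(2)}-\tfrac12\big(M^{(1)}\big)^2&=f(\e)\,M^{(1)}(2\e)+C+E ,\nonumber\\
w^{(2)}&=f_{\rm WL}(\e)\,W^{(1)}(2\e)+C+E_{\rm WL},
\label{rem}
\end{align}
where $C=-\frac12\zeta_2^2$ and
\begin{equation}
f=-\zeta_2-\zeta_3\e-\zeta_4\e^2,\qquad f_{\rm WL}=-\zeta_2+7\zeta_3\e-5\zeta_4\e^2 .
\end{equation}
It is known that $E$ and $E_{\rm WL}$ are $\cO(\e)$ \cite{abdk,dhks4,abhkst}. The finding of \cite{surprise} is that $E-E_{\rm WL}=-3\zeta_5\e+\cO(\e^2)$.

We start from the Euclidean region $S=-s>0$, $T=-t>0$, and set
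\begin{gather}
u=S+T,\qquad x=\frac TS,\qquad L=\log x,\qquad \theta=\frac Tu,\qquad \rho=\frac{ST}{u},\nonumber\\
A=\theta^\e,\qquad B=\bar\theta^\e,\qquad l_0=d\log\theta,\qquad l_1=d\log\bar\theta .
\end{gather}
For a variable, $\bar\theta=1-\theta$. For a function, $\bar F(\theta)=F(\bar\theta)$. The exchange $\theta\leftrightarrow\bar\theta$ is $S\leftrightarrow T$, and ``mirror'' denotes the image of the preceding terms under it. Note that $S=\rho/\theta$, $T=\rho/\bar\theta$, and
\begin{equation}
dL=l_0-l_1,\qquad l_0=\bar\theta\,dL,\qquad l_1=-\theta\,dL .
\end{equation}
We need the constants
\begin{equation}
n=e^{\e\gamma_E}\Gamma(1+\e),\quad c=\frac{\Gamma(1-\e)^2}{\Gamma(1-2\e)},\quad
\kappa=\frac{\Gamma(1+\e)^2}{\Gamma(1+2\e)},\quad g=\frac{\pi\e}{\kappa\sin\pi\e}.
\end{equation}
They satisfy $g\cos\pi\e=c$ and
\begin{align}
c&=1-\zeta_2\e^2-2\zeta_3\e^3-\tfrac94\zeta_4\e^4+(2\zeta_2\zeta_3-6\zeta_5)\e^5+\dots,\nonumber\\
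g&=1+2\zeta_2\e^2-2\zeta_3\e^3+\dots .
\end{align}
Finally, we remove the dimensionful factors by writing
\begin{equation}
W^{(1)}=\frac{n\rho^{-\e}}{\e^2}\,V(\e),\qquad
W^{(2)}=\frac{n^2\rho^{-2\e}}{\e^4}\,\cW,\qquad
M^{(2)}=\frac{c^2n^2\rho^{-2\e}}{\e^4}\,\cM .
\end{equation}
We call the coefficient $F^{[k]}$ of $\e^k$ in such a reduced function its weight-$k$ part.

Our first result is the two-loop Wilson loop to all orders in $\e$:
\begin{equation}
\boxed{\begin{aligned}
\cW={}&2cAB+\frac{1-g}{8}(A^2+B^2)-\frac14\Phi(2\e)+\frac{z+\bar z}{2}\\
&+\e\int_{e^{i\pi}}^{x}\big(\Theta\,dL-2z\,l_0-2\bar z\,l_1\big).
\end{aligned}}
\label{main1}
\end{equation}
Here $\Phi$ and $\Theta$ are the one-fold integrals \eqref{PhiTheta}. The function $z$ is given by the Mellin-Barnes integral \eqref{ZMB}, and it obeys the canonical system \eqref{zv}.

Our second result is that $\cM-\cW$ is governed, for all $\e$, by the two equations \eqref{sys}. Expanding them gives the third and main result,
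\begin{equation}
\boxed{\;E-E_{\rm WL}=(ST)^{-\e}\Big[-3\zeta_5\,\e+\e^2\big(K(\theta)+K(\bar\theta)+\text{const}\big)+\cO(\e^3)\Big],\;}
\label{main2}
\end{equation}
where
\begin{align}
K={}&2\sum_{|w|=2}H_{1001w}+2\sum_{|w|=3}H_{101w}
-2\zeta_2\big(H_{1000}-2H_{1001}-H_{1010}-H_{1011}\big)\nonumber\\
&-2\zeta_3H_{101}-\tfrac{13}{2}\zeta_4H_{10}+4\zeta_2\zeta_3H_1 .
\label{K}
\end{align}
The $H$'s are harmonic polylogarithms \cite{rv} of argument $\theta$, with $H_0=\log\theta$ and $H_1=-\log\bar\theta$. The sums run over all words $w$ of the stated length in the letters $0,1$. We have not computed the additive constant at $\cO(\e^2)$, which can be absorbed into $f_{\rm WL}$. The function $K+\bar K$ cannot be absorbed. In particular it is unbounded in the Regge limit:
\begin{equation}
K(\theta)+K(\bar\theta)=2(\zeta_5+3\zeta_2\zeta_3)\log\frac st+\cO(1),\qquad t/s\to0 .
\label{regge}
\end{equation}

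Most boundary conditions below are imposed at $u=0$. We call a reduced two-loop function $F$ \emph{regular} if $\theta^{-2\e}F$ is analytic at $x=e^{\pm i\pi}$. We write $F\doteq F'$ if $\theta^{-2\e}(F-F')$ vanishes at $x=e^{i\pi}$. Both $l_0$ and $l_1$ have the polar part $-dx/(1+x)$ there. So, for regular functions,
\begin{equation}
dF=\e\,(F_0\,l_0+F_1\,l_1)\quad\Longrightarrow\quad F_0+F_1\doteq2F .
\label{regcond}
\end{equation}
For $\e<0$ a regular function tends to zero like $(1+x)^{-2\e}$ or faster. It therefore equals the integral of its differential from $x=e^{i\pi}$, and two regular functions with the same differential are equal.

\section{Amplitudes}

\subsection{One-Loop Amplitudes}

The one-loop duality is exact in $\e$ \cite{bht,surprise}:
\begin{equation}
M^{(1)}=c\,W^{(1)},\qquad V(\e)=\Phi(\e)-A-B .
\label{oneloop}
\end{equation}
The function $\Phi$ is the finite part of the box. We define it together with a companion function by
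\begin{equation}
\Phi(\e)=-\e\int_0^1d\tau\,\frac{h-k}{\tau-\theta},\qquad
\Theta=-\frac\e2\int_0^1d\tau\,\frac{(h-k)^2}{\tau-\theta},
\label{PhiTheta}
\end{equation}
where $h=(\tau/\theta)^{-\e}$ and $k=(\bar\tau/\bar\theta)^{-\e}$. We abbreviate $\Phi_2=\Phi(2\e)$. Under the mirror, $\Phi$ is even and $\Theta$ is odd.

The substitution $\lambda=\tau\bar\theta/(\bar\tau\theta)$ gives, for principal values,
\begin{equation}
I_{a,b}:=\int_0^1\frac{d\tau}{\tau-\theta}\Big(\frac\tau\theta\Big)^a\Big(\frac{\bar\tau}{\bar\theta}\Big)^b
=\int_0^\infty\frac{d\lambda\;\lambda^a}{(\lambda-1)(\bar\theta+\theta\lambda)^{1+a+b}} .
\label{Iab}
\end{equation}
A derivative in $\theta$ cancels the pole and leaves a beta function, so that
\[
dI_{a,b}=-\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}\,\theta^{-a}\bar\theta^{-b}\,dL .
\]
It follows that
\begin{gather}
d\Phi=\e(A-B)\,dL,\qquad dV=-\e(B\,l_0+A\,l_1),\nonumber\\
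d\Theta=\e\big[\tfrac12(A^2+B^2)-cAB\big]dL .
\label{dPhi}
\end{gather}
Appendix A shows that $\Phi_2$ and $\Theta$ are regular, with $\Phi_2\doteq\Theta\doteq0$.

\subsection{Two-Loop Amplitudes}

The two-loop amplitude is a sum of two planar double boxes \cite{bry}. We use the basis $f_1,\dots,f_8$ of \cite{henn}, eqs.~(9)--(16), in which $f_7$ is the scalar double box. With $F_i=\theta^{2\e}f_i/(cn)^2$,
\begin{equation}
\cM=\tfrac14(F_7+\bar F_7).
\end{equation}
The $F_i$ are Taylor series in $\e$, real for $x>0$, and regular \cite{henn}. The first four are products of Gamma functions,
\[
F_1=k_1B^2,\qquad F_2=k_1A^2,\qquad F_3=-\tfrac14k_2A^2,\qquad F_4=-A^2,
\]
where
\begin{align}
k_1&=\frac{\Gamma(1+2\e)\Gamma(1-2\e)^2}{\Gamma(1+\e)^2\Gamma(1-\e)\Gamma(1-3\e)}=1-6\zeta_3\e^3+\dots,\nonumber\\
k_2&=k_1\frac{\Gamma(1+\e)\Gamma(1-2\e)}{\Gamma(1-\e)}=1+2\zeta_2\e^2-4\zeta_3\e^3+\dots .
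\end{align}
The differential equation (17) of \cite{henn} gives $dF_6=\frac\e2(F_2-F_1)dL$, so $F_6=\frac14k_1\Phi_2$. In our variables its remaining rows are
\begin{align}
\e^{-1}dF_5={}&\tfrac32k_1B^2\,l_0+\big(\tfrac34k_2A^2+F_5\big)l_1,\nonumber\\
\e^{-1}dF_7={}&\big[4F_5+3k_1(\Phi_2-A^2-B^2)\big]l_0+\big[(2-3k_1+\tfrac32k_2)A^2-2F_8\big]l_1,\nonumber\\
\e^{-1}dF_8={}&\big[\tfrac92k_1(B^2-\Phi_2)+(1+3k_1+\tfrac34k_2)A^2-4F_5+F_7+3F_8\big]l_0\nonumber\\
&-2A^2\,l_1 .
\label{henn}
\end{align}
Condition \eqref{regcond} fixes $F_5$. One checks by substitution that
\begin{equation}
F_5\doteq\tfrac32k_1B^2+\tfrac34k_2A^2,\qquad
F_5=3(1-2\zeta_2\e^2)AB-\tfrac34k_2A^2+\cO(\e^3).
\label{F5}
\end{equation}

\section{Wilson Loops}

\subsection{The Contour and its Deformation}

Let the cusps be $x_1,\dots,x_4$ and let $p_i=x_{i+1}-x_i$. We use the mostly-plus metric, so that $2p_1\cdot p_2=S$, $2p_2\cdot p_3=T$ and $2p_1\cdot p_3=-u$. Points on the first three edges are
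\[
y_1=\tau x_1+\bar\tau x_2,\qquad y_2=\bar\xi x_2+\xi x_3,\qquad y_3=\sigma x_3+\bar\sigma x_4 .
\]
Their separations are
\begin{equation}
y_{12}^2=S\tau\xi,\qquad y_{13}^2=S\tau\sigma+T\bar\tau\bar\sigma,\qquad y_{23}^2=T\bar\xi\bar\sigma .
\label{sep}
\end{equation}

Now keep $x_2,x_3$ fixed and slide the other two cusps along edges 1 and 3:
\[
x_1\to x_1+\delta_1(x_1-x_2),\qquad x_4\to x_4+\delta_3(x_4-x_3).
\]
To first order, $\log S$ changes by $\delta_1$, $\log T$ by $\delta_3$, and $x_{14}^2$ by $-T\delta_1-S\delta_3$. The choice $\delta_1=-l_0$, $\delta_3=-l_1$ keeps the fourth edge lightlike and varies $\theta$ at fixed $\rho$. For a diagram that does not touch the fourth edge, only the range of integration changes. Hence
\begin{equation}
d(\text{diagram})\big|_\rho=-l_0\,(\text{boundary term at }\tau=1)-l_1\,(\text{boundary term at }\sigma=0).
\label{slide}
\end{equation}

\subsection{Two-Loop Wilson Loops}

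We use the Feynman-gauge rules of \cite{dhks4,abhkst}, with a factor $n$ per loop removed.
\begin{itemize}
\item A gluon joining $y$ on edge $i$ to $y'$ on edge $j$ gives $-p_i\cdot p_j\,[(y-y')^2]^{-1-\e}$. At large $N$ only non-crossing pairs of gluons contribute to $W^{(2)}$.
\item A three-gluon vertex gives $\mathcal D\cG/(4\kappa)$, integrated over cyclically ordered triples of points, where
\begin{align}
\mathcal D&=(\dot y_1\cdot\dot y_2)\,\dot y_3\cdot(\partial_1-\partial_2)+\text{cyclic},\nonumber\\
\cG(y_{12}^2,y_{13}^2,y_{23}^2)&=\int\frac{d^3\alpha\;\delta(1-\sum\alpha_i)\,(\alpha_1\alpha_2\alpha_3)^\e}{\big(\sum_{i<j}\alpha_i\alpha_jy_{ij}^2\big)^{1+2\e}} .
\end{align}
The tangent $\dot y$ equals $p_i$ on edge $i$.
\item If two of the three points lie on one edge (a Y diagram), $\mathcal D$ is a total derivative. The boundary term in which these two points coincide cancels against the gluon self-energy.
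\end{itemize}
When one argument of $\cG$ vanishes, one integration is elementary:
\begin{equation}
\cG(0,a,b)=-\frac1\e\int_0^1d\lambda\,\frac{(\lambda\bar\lambda)^\e}{(\lambda a+\bar\lambda b)^{1+2\e}} .
\label{G0}
\end{equation}

All-orders expressions for the diagrams other than the hard one were first given in \cite{surprise}. Appendix A rederives them in the form that we need:
\begin{align}
\cW_{\rm exch}&=\tfrac38(A^2+B^2)+cAB-\tfrac12\Phi_2+\Lambda,\qquad d\Lambda=\e\,\Theta\,dL,\label{exch}\\
\cW_{\rm Y}&=\tfrac18(2g-1)(A^2+B^2)+\tfrac18\Phi_2+\tfrac14P .\label{Y}
\end{align}
Here $\Lambda$ is regular, and
\begin{equation}
P=2cAB-g(A^2+B^2)=-\e^2(L^2+\pi^2)+\cO(\e^3).
\end{equation}

\subsubsection{The Hard Diagram}

A reflection of the contour shows that each hard diagram is symmetric in $S$ and $T$, so the four of them are equal. Together they give
\[
\cW_{\rm hard}=\frac{\e^4\rho^{2\e}}{\kappa}\int_0^1d\tau\,d\xi\,d\sigma\;\mathcal D\cG .
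\]
Write $\cG_{ij}=\partial\cG/\partial y_{ij}^2$. Applying $\mathcal D$ to the three distances gives
\begin{equation}
2\,\mathcal D\cG=S(u\tau-T\xi)\,\cG_{12}+T(u\bar\sigma-S\bar\xi)\,\cG_{23}-\big[2ST+u(S\tau+T\bar\sigma)\big]\cG_{13}.
\label{DG}
\end{equation}
Each term is absolutely integrable for small $\e<0$. Indeed, $\cG_{ij}$ grows like $(y_{ij}^2)^{-1-\e}$ when $y_{ij}^2\to0$. All three distances vanish together only at $\tau=\bar\sigma=0$, where $\cG_{ij}$ scales with degree $-2-2\e$.

By \eqref{slide} we need only the boundary term $\Omega$ at $\tau=1$, since the other one is its mirror image. Let $\langle\cdots\rangle=\int_0^1d\xi\,d\sigma\,(\cdots)$, with $\cG=\cG(S\xi,S\sigma,T\bar\xi\bar\sigma)$. The symmetry $\xi\leftrightarrow\sigma$ exchanges $\cG_{12}$ and $\cG_{13}$, so \eqref{DG} reduces to
\begin{equation}
\Omega=\tfrac12T\,\big\langle T\bar\sigma\,\cG_{23}-(3S+T\bar\sigma)\,\cG_{13}\big\rangle .
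\end{equation}
We express this through one scalar integral and two boundary values,
\begin{equation}
Z=T\langle\cG\rangle,\qquad e_0=\int_0^1d\xi\,\cG\big|_{\sigma=0},\qquad e_1=\int_0^1d\xi\,\cG\big|_{\sigma=1}.
\end{equation}
Integrating $\partial_\sigma\cG=S\cG_{13}-T\bar\xi\cG_{23}$ against $1$ and against $\bar\sigma$ gives
\[
\langle S\cG_{13}\rangle-\langle T\bar\sigma\cG_{23}\rangle=e_1-e_0,\qquad
\langle S\bar\sigma\cG_{13}\rangle=\partial_TZ-e_0 .
\]
Homogeneity gives $2T\langle S\sigma\cG_{13}\rangle=S\partial_SZ=-2\e Z-T\partial_TZ$. Therefore
\begin{equation}
\Omega=-\tfrac12\big[(1+x)T\partial_TZ-2\e Z+Te_1-(3+x)Te_0\big].
\end{equation}
The boundary values follow from \eqref{G0} and \eqref{basic}:
\begin{equation}
e_1=\frac{\kappa(1-g)}{2\e^3}\,S^{-1-2\e},\qquad e_0=\frac{\kappa P}{2\e^3}\,\frac{\rho^{-2\e}}{u}.
\label{e01}
\end{equation}

Now define
\begin{equation}
z=\frac{\e^4\rho^{2\e}}{\kappa}\,Z,\qquad
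v=\frac{\e^3\rho^{2\e}}{\kappa\,x}\big[(1+x)T\partial_TZ-2\e Z\big].
\label{zvdef}
\end{equation}
Using $x\,l_0=-l_1$ and $(3+x)\theta=x+2\theta$, equation \eqref{slide} becomes
\begin{equation}
d\cW_{\rm hard}=-\frac\e4\big[2v+(1-g)A^2-P\big]l_1-\frac\e2P\,d\theta+\mir .
\end{equation}
The term $P\,d\theta$ cancels against its mirror image. The diagram is regular (Appendix A), so \eqref{dPhi} lets us integrate:
\begin{gather}
\cW_{\rm hard}=\tfrac18(g-1)(A^2+B^2)+\tfrac18\Phi_2+\tfrac14P+J,\nonumber\\
J=-\frac\e2\int_{e^{i\pi}}^x(v\,l_1+\bar v\,l_0).
\label{hard}
\end{gather}

\subsubsection{The Complete Two-Loop Wilson Loop}

The sum of \eqref{exch}, \eqref{Y} and \eqref{hard} is
\begin{equation}
\cW=2cAB+\tfrac18(1-g)(A^2+B^2)-\tfrac14\Phi_2+\Lambda+J .
\label{Wtot}
\end{equation}
The definitions \eqref{zvdef} say that $dz=\e(4z\,l_0-v\,l_1)$. Using this in $J$ gives \eqref{main1}.

\section{Mellin-Barnes Integration}

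It remains to determine $Z$. Splitting the denominator of $\cG$ gives the standard representation (see \cite{dt})
\begin{equation}
\cG(a_1,a_2,a_3)=\frac{1}{\Gamma(1+2\e)\Gamma(1-\e)}\int\frac{d\nu_1d\nu_2}{(2\pi i)^2}\prod_{i=1}^3a_i^{\nu_i}\,\Gamma(-\nu_i)\Gamma(-\nu_i-\e),
\end{equation}
with $\sum\nu_i=-1-2\e$. The integrals over $\xi$ and $\sigma$ are now beta functions. Setting $q=1+\nu_3$ and $S=1$, we find
\begin{equation}
Z=\int\frac{dq}{2\pi i}\,x^q\,\tilde Z(q),\qquad
\tilde Z(q)=\frac{\Gamma(1-q)\Gamma(1-q-\e)\Gamma(q)^2}{\Gamma(1+2\e)\Gamma(1-\e)}\,m(q),
\label{ZMB}
\end{equation}
where
\[
m(q)=\int\frac{d\nu}{2\pi i}\,\chi(\nu)\,\chi(-2\e-q-\nu),\qquad
\chi(\nu)=\frac{\Gamma(-\nu)\Gamma(1+\nu)\Gamma(-\nu-\e)}{\Gamma(1-2\e-\nu)} .
\]
The contours have $-2\e<\re q<1$, and both arguments of $\chi$ have real part in $(-1,0)$. The function $m$ is analytic for $-2\e<\re q<2-2\e$.

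Because $m$ is the convolution of a function with itself, it obeys a first-order recursion. Insert a factor $\nu+\e$ in its integrand. By the symmetry between the two $\chi$'s, the result is $-\frac12q\,m(q)$. Alternatively, use
\[
(\nu+\e)\chi(\nu)=(1-2\e-\nu)\chi(\nu-1),
\]
move the contour back across the pole of $\chi$ at $-1$, and symmetrize again. The residue of $\chi$ at that pole is $\Gamma(1-\e)/\Gamma(2-2\e)$. Equating the two evaluations gives
\begin{equation}
q\,m(q)+(q+1-2\e)\,m(q+1)=\frac{2\Gamma(1-\e)}{\Gamma(1-2\e)}\,\chi(-2\e-q).
\end{equation}
In terms of $\tilde Z$, this reads
\begin{equation}
q^2\tilde Z(q)+(q+\e)(q+1-2\e)\tilde Z(q+1)=\frac{\pi^2\sin2\pi\e}{\e\,\sin\pi q\,\sin\pi(q+\e)\,\sin\pi(q+2\e)} .
\label{rec}
\end{equation}

Let $\vartheta=x\,d/dx$, and apply $(\vartheta-1+\e)(\vartheta-2\e)+x\vartheta^2$ to \eqref{ZMB}. In the first term we shift the contour by one unit. The pole at $q=1-\e$ is cancelled by the factor $q-1+\e$. The pole at $q=1$ contributes
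\[
\e(1-2\e)\,x\,\big\langle\cG(\xi,\sigma,0)\big\rangle=2\e\,x\,e_1,
\]
where we used homogeneity. What remains is $x$ times the inverse Mellin transform of the right side of \eqref{rec}. Its residues form three geometric series, with sum $-\kappa\theta P/(\e^2A^2)$. Thus
\begin{equation}
\big[(\vartheta-1+\e)(\vartheta-2\e)+x\vartheta^2\big]Z=\frac{\kappa x}{\e^2}\Big[1-g-\frac{\theta P}{A^2}\Big].
\end{equation}
In the variables \eqref{zvdef}, this is the canonical system
\begin{align}
dz&=\e\,(4z\,l_0-v\,l_1),\nonumber\\
dv&=\e\,\big[(v+2z)\,l_0+(1-g)A^2\,dL+P\,l_1\big].
\label{zv}
\end{align}
Its boundary conditions are $\theta^{-2\e}z\to0$ as $x\to0$, and $v\doteq2z$ by regularity. They fix the solution order by order in $\e$.

The sources in \eqref{zv} start at weight three. Hence $z=\cO(\e^4)$, $v=\cO(\e^3)$, and
\begin{equation}
v^{[3]}=2\zeta_3-2\zeta_2L-R,\qquad R=\int_0^\theta(L^2+\pi^2)\,l_1 .
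\label{v3}
\end{equation}
The constant in $v^{[3]}$ follows from $R=2\zeta_3-2i\pi\zeta_2$ at $x=e^{i\pi}$.

\section{Comparison of the Remainder Functions}

\subsection{An Exact Equation for the Difference}

Differentiating $\cM$ and \eqref{Wtot}, we obtain
\begin{equation}
d(\cM-\cW)=\frac\e4\,(\delta\,l_1+\bar\delta\,l_0),
\label{dDelta}
\end{equation}
where
\begin{align}
\delta={}&(\tfrac32k_2-6k_1)A^2+(1+g-3k_1)B^2-8cAB\nonumber\\
&+4\bar F_5+3k_1\Phi_2+4\Theta-2F_8+2v .
\end{align}
Differentiate again, using \eqref{dPhi}, \eqref{henn} and \eqref{zv}. The coefficient of $l_1$ cancels identically. The coefficient of $\e\,l_0$ is
\begin{align}
\gamma={}&(\tfrac32k_2-12k_1+2-2g)A^2+(3k_2-15k_1+2)B^2-12cAB\nonumber\\
&+8F_5+4\bar F_5+9k_1\Phi_2-2F_7-6F_8+2v+4z .
\end{align}
After one more derivative the system closes:
\begin{align}
d\delta&=\e\,\gamma\,l_0,\nonumber\\
d\gamma&=\e\,\big[(3\gamma-\Sigma-4v+8z)\,l_0+(\Sigma+8\Theta-2\delta)\,l_1\big],
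\label{sys}
\end{align}
with
\begin{equation}
\Sigma=6(1-3k_1+k_2)(A^2+B^2)-24cAB+8(F_5+\bar F_5)+6k_1\Phi_2 .
\end{equation}
These equations hold for all $\e$. The double boxes $F_7$ and $F_8$ do not appear in their sources.

All the sources start at weight three. For $v$ and $z$ this was shown above. For $\Theta$, equation \eqref{dPhi} and antisymmetry give
\begin{equation}
\Theta=\e^3\big(\tfrac16L^3+\zeta_2L\big)+\cO(\e^4).
\end{equation}
For $\Sigma$ we have
\[
d\Sigma=\e\big[12(1-2k_1+k_2)A^2+6k_2B^2-24cAB+8\bar F_5\big]l_0+\mir,
\]
and the bracket is $\cO(\e^3)$ by \eqref{F5}. The same equation gives
\[
\Sigma\doteq\big[12(1-k_1+2k_2)\cos\pi\e-24c\big]AB .
\]
Expanding this value, we conclude that
\begin{equation}
\Sigma=24\zeta_3\e^3+\cO(\e^4).
\end{equation}

\subsection{Expansion Through Weight Six}

A term proportional to $A^2$ in $\delta$ corresponds to a multiple of $V(2\e)$ in $\cM-\cW$. It only changes the structure function, so we separate it off. Let $r=\sum r_k\e^k$ be the real part of $\theta^{-2\e}\delta$ at $x=e^{i\pi}$, and put
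\[
\delta=rA^2+\delta',\qquad \gamma=2rA^2+\gamma' .
\]
Then $d\delta'=\e\gamma'l_0$, and
\begin{equation}
d\gamma'=\e\big[2rA^2\,dL+(3\gamma'-\Sigma-4v+8z)\,l_0+(\Sigma+8\Theta-2\delta')\,l_1\big].
\end{equation}
The functions $\delta'$ and $\gamma'$ are real for $x>0$. At $x=e^{i\pi}$, the quantity $\theta^{-2\e}\delta'$ is purely imaginary, and $\gamma'\doteq2\delta'$ by \eqref{regcond}.

We argue by induction on the weight. Suppose that $\delta'$ and $\gamma'$ vanish below weight $k$. Then $\delta'^{[k]}$ is a real constant, and so it is zero. Consequently $\gamma'^{[k]}$ must vanish at $L=i\pi$. For $k\le3$ the sources do not contribute, and $\gamma'^{[k]}$ equals $2r_{k-1}L$ plus a real constant. This forces $r_{k-1}=0$ and $\gamma'^{[k]}=0$.

At $k=4$ we still have $\delta'^{[4]}=0$, but now
\begin{gather}
\gamma'^{[4]}=(2r_3-32\zeta_3)L+8G,\nonumber\\
dG=\big(\tfrac12R+\zeta_2L\big)l_0+\big(\tfrac16L^3+\zeta_2L-\zeta_3\big)l_1 .
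\label{dG}
\end{gather}
Since $L^j/j!=\sum_{|w|=j}H_w$, the solution is
\begin{align}
G={}&-\sum_{|w|=2}H_{01w}-\sum_{|w|=3}H_{1w}\nonumber\\
&+\zeta_2(H_{00}-2H_{01}-H_{10}-H_{11})+\zeta_3H_1+G_0 .
\end{align}
Appendix B shows that $G=G_0-\frac{13}4\zeta_4$ at $x=e^{i\pi}$. The imaginary and real parts of the boundary condition therefore give
\begin{equation}
r_3=16\zeta_3,\qquad G_0=\tfrac{13}4\zeta_4 .
\end{equation}

One more integration gives $\delta'^{[5]}=8D$, where
\begin{align}
D={}&-\sum_{|w|=2}H_{001w}-\sum_{|w|=3}H_{01w}+\zeta_2(H_{000}-2H_{001}-H_{010}-H_{011})\nonumber\\
&+\zeta_3H_{01}+\tfrac{13}4\zeta_4H_0+D_0 .
\end{align}
The condition $\re D=0$ at $x=e^{i\pi}$ gives $D_0=-2\zeta_2\zeta_3$ (Appendix B).

Finally, consider $X=\cM-\cW+\frac18rV(2\e)$. By \eqref{dDelta} and \eqref{dPhi},
\[
dX=\frac\e4(\delta'l_1+\bar\delta'l_0),
\]
so $X$ is constant through weight five. Regularity gives $8X\doteq\delta'+\bar\delta'$. This vanishes through weight five, because $\bar D$ is the complex conjugate of $D$ at $x=e^{i\pi}$. Hence
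\begin{equation}
\cM-\cW=-\frac r8\,V(2\e)+\e^6\big(K+\bar K+\text{const}\big)+\cO(\e^7),\qquad K=2\int_0^\theta D\,l_1 .
\label{diff}
\end{equation}
This $K$ is the function \eqref{K}. The order at which the duality fails is now easy to understand. The sources first depend on the kinematics at weight three, and three integrations separate them from $\cM-\cW$.

\subsection{Four-Point Amplitude and Wilson Loop Remainders}

Equation \eqref{oneloop} implies
\[
M^{(2)}-\tfrac12(M^{(1)})^2=c^2\big[w^{(2)}+n^2\rho^{-2\e}\e^{-4}(\cM-\cW)\big].
\]
We insert \eqref{diff} and \eqref{rem}, and use $c^2-1=\cO(\e^2)$ and $E_{\rm WL}=\cO(\e)$. The result is
\begin{equation}
E-E_{\rm WL}=a(\e)\,W^{(1)}(2\e)+\e^2(ST)^{-\e}\big(K+\bar K+\text{const}\big)+\cO(\e^3),
\label{almost}
\end{equation}
where $a=c^2f_{\rm WL}-c(2\e)f-c^2\kappa r/(2\e^2)$ does not depend on the kinematics.

The known duality at $\cO(\e^0)$ requires $a=\cO(\e^3)$. At order $\e$ this says $r_3=16\zeta_3$, which is a check on the value found above. Moreover,
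\begin{equation}
\e^2W^{(1)}(2\e)=-\tfrac12(ST)^{-\e}\big[1+\cO(\e^2)\big].
\label{W1exp}
\end{equation}
So the first term of \eqref{almost} contributes only constants to the bracket in \eqref{main2}. This proves that the $\cO(\e)$ difference is independent of $x$.

We can therefore evaluate that difference at $x=e^{i\pi}$, where $\Phi$ and $\Lambda$ vanish and $J\doteq-\frac12(z+\bar z)$. Equation \eqref{Wtot} gives
\begin{equation}
\frac{\e^4w^{(2)}}{n^2(ST)^{-\e}}\bigg|_{x=e^{i\pi}}=\frac74c-\frac34\cos\pi\e-1-\re\frac{z}{AB}.
\end{equation}
Appendix B gives $\re(z/AB)=-\frac{11}2\zeta_4\e^4+(\zeta_5-8\zeta_2\zeta_3)\e^5+\dots$ at this point. The right side is therefore
\begin{equation}
\tfrac12\zeta_2\e^2-\tfrac72\zeta_3\e^3-\tfrac54\zeta_4\e^4+\tfrac{23}2(\zeta_2\zeta_3-\zeta_5)\e^5+\dots .
\end{equation}
In the same normalization, $f_{\rm WL}W^{(1)}(2\e)$ equals
\[
-\frac{\e^2f_{\rm WL}\cos\pi\e}{2\kappa}=\tfrac12\zeta_2\e^2-\tfrac72\zeta_3\e^3+6\zeta_2\zeta_3\e^5+\dots .
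\]
The poles cancel, and the finite term $-\frac54\zeta_4$ equals $C$, in agreement with \cite{dhks4,abhkst}. With $ST$ scaled to one, as in \cite{surprise}, the $\cO(\e)$ coefficient of $E_{\rm WL}$ is $\frac{11}2\zeta_2\zeta_3-\frac{23}2\zeta_5$.

The $\cO(\e)$ coefficient of $E$ is known analytically from \cite{bds}. In the form given in \cite{surprise}, it is
\begin{align}
&5\Li_5(-x)-4L\,\Li_4(-x)+\tfrac12(3L^2+\pi^2)\Li_3(-x)-\tfrac13L(L^2+\pi^2)\Li_2(-x)\nonumber\\
&-\tfrac1{24}(L^2+\pi^2)^2\log(1+x)+\tfrac2{45}\pi^4L-\tfrac{39}2\zeta_5+\tfrac{23}{12}\pi^2\zeta_3 .
\end{align}
At $L=i\pi$ this equals $\frac{11}2\zeta_2\zeta_3-\frac{29}2\zeta_5$. The difference is $-3\zeta_5$, which completes the derivation of \eqref{main2}.

As $\theta\to0$ we have $K+\bar K=2D(1)\log\theta+\cO(1)$. Appendix B gives $D(1)=-\zeta_5-3\zeta_2\zeta_3$, and \eqref{regge} follows.

No change of the structure functions can restore the duality. By \eqref{W1exp}, terms of order $\e^3$ or higher in $f_{\rm WL}$ only change the constants in \eqref{main2}, and the same is true of $\cO(\e)$ corrections to $C(ST)^{-\e}$. The one other freedom at four points is to trade the $\e^2$ term of $f_{\rm WL}$ against $C$. That adds a multiple of $L^2$ and a constant at $\cO(\e^2)$, which cannot cancel the linear growth in \eqref{regge}.

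\subsection{Remarks on Five Points}

We have not computed the five-point remainders, and the $\cO(\e)$ relation of \cite{surprise} for that case is not proved here. Our result does bear on the next order. Amplitudes factorize in collinear limits to all orders in $\e$ \cite{kosower}. Suppose that the two-loop Wilson loop does so too, which we have not shown. Then the five-point difference reduces in this limit to \eqref{main2} plus a term independent of $x$, and the five-point duality also fails at $\cO(\e^2)$.

\appendix

\section{Details of the Two-Loop Four-Point Wilson Loop}

\subsection{The Exchange Diagrams}

In reduced form, a gluon between edges 1 and 3 has density $\omega=\frac12u\rho^\e(y_{13}^2)^{-1-\e}$, and
\begin{equation}
\int_0^1d\sigma\,\omega=-\frac{h-k}{2\e(\tau-\theta)} .
\label{intomega}
\end{equation}
A gluon across a cusp gives $-A/(2\e^2)$ or $-B/(2\e^2)$. If its end on edge 1 is confined between the cusp and the point $\tau$, it gives $-h/(2\e^2)$ for the cusp $x_2$ and $-k/(2\e^2)$ for the cusp $x_1$. The non-crossing pairs contribute to $\cW$ as follows.
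\begin{itemize}
\item Two gluons across the same cusp give $\frac18(A^2+B^2)$.
\item Gluons across opposite cusps give $\frac14(A^2+B^2)$.
\item Gluons across adjacent cusps give $cAB$, since $\int_{\tau<\tau'}(\tau\bar\tau')^{-1-\e}=c/\e^2$.
\item One cusp gluon and one gluon between opposite edges give $-2\e^2\int\omega\,(h+k)=-\frac12\Phi_2$.
\item Two gluons between the same opposite edges give $\Lambda=2\e^4\int\omega\,Q$, where $Q(\tau,\sigma)=\int_0^\tau d\tau'\int_\sigma^1d\sigma'\,\omega(\tau',\sigma')$.
\end{itemize}
To differentiate $\Lambda$ we use \eqref{slide}. On the two boundaries,
\[
l_0\,\omega(1,\sigma)=-\frac{h'(\sigma)}{2\e}\,dL,\qquad l_1\,\omega(\tau,0)=-\frac{k'(\tau)}{2\e}\,dL .
\]
We integrate by parts, which produces no endpoint terms for $\e<0$, and use \eqref{intomega}. This gives
\[
d\Lambda=-\frac{\e^2}2\,dL\int_0^1d\tau\,\frac{h(h-k)-k(h-k)}{\tau-\theta}=\e\,\Theta\,dL ,
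\]
and establishes \eqref{exch}.

\subsection{The Y Diagrams}

Let two points lie on edge $i$, at parameters $\tau_1<\tau_2$, and let the third point $y'$ lie on edge $j$. Then $\mathcal D=p_i\cdot p_j\,(\partial_{\tau_2}-\partial_{\tau_1})$. After the self-energy is added, two terms remain, each with one point at an end of edge $i$.

We use \eqref{G0}, and the fact that $(y-y')^2$ is linear along a lightlike edge. The two terms then combine into a single integral along the edge with weight
\[
\mu(\tau)+\mu(\bar\tau)=\frac{\kappa-(\tau\bar\tau)^\e}{\e},\qquad \mu(\tau)=\int_\tau^1d\lambda\,\lambda^{\e-1}\bar\lambda^\e .
\]
This identity follows by differentiating in $\tau$ and, for $\e>0$, setting $\tau=0$. Each ordered pair of edges thus contributes
\begin{equation}
-\frac{p_i\cdot p_j}{4\e^2}\int_0^1d\tau\,d\sigma\,\frac{1-(\tau\bar\tau)^\e/\kappa}{[(y-y')^2]^{1+2\e}} .
\end{equation}
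For adjacent edges this is $(2g-1)S^{-2\e}/(32\e^4)$ or its mirror image, and there are four pairs of each kind.

For the four ordered pairs of opposite edges we also need
\begin{equation}
u\rho^{2\e}\int_0^1d\tau\,d\sigma\,\frac{(\tau\bar\tau)^\e}{(y_{13}^2)^{1+2\e}}=-\frac{AB}{2\e}\big(I_{-\e,\e}-I_{\e,-\e}\big)=-\frac{\kappa P}{2\e^2}.
\label{basic}
\end{equation}
Here \eqref{Iab} gives $I_{-\e,\e}=\pi\cot\pi\e-\pi x^\e/\sin\pi\e$. These pairs contribute $\frac18\Phi_2+\frac14P$, which establishes \eqref{Y}.

\subsection{Regularity at $u=0$}

In the hard diagram, the denominator of $\cG$ is $Sa_1a_3+Ta_2a_4$, with
\[
a_1=\alpha_1\tau,\qquad a_2=\alpha_1\bar\tau+\alpha_2\bar\xi,\qquad a_3=\alpha_2\xi+\alpha_3\sigma,\qquad a_4=\alpha_3\bar\sigma .
\]
Take the six products appearing here as projective integration variables. The rest of the integrand is then a polynomial times powers of linear forms with non-negative coefficients.

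Rotate the contours by $a_1\to e^{i\phi}a_1$ and $a_4\to e^{-i\phi}a_4$, with $|\phi|<\pi/2$. Each linear form remains comparable in modulus to its original value. The same is true of the denominator when $|\arg x-2\phi|<\pi$. The integral therefore remains absolutely convergent, and it continues analytically to $|\arg x|<2\pi$. The same argument applies to $Z$.

For $\Phi$, $\Theta$ and $\Lambda$ it is enough to rotate $\tau/\bar\tau$, using the same angle for both gluons in $\Lambda$. Once the powers of $\rho$ are removed, each of these three functions is an analytic integral times a positive power of $u$, and so vanishes at $u=0$.

\section{Boundary Constants}

All integrals in this appendix run over $0<y<1$. Let $\ell=\log y$, $H=-\log(1-y)$, $\omega_0=dy/y$ and $\omega_1=dy/(1-y)$. We use
\begin{gather*}
\int\ell^aH^b\omega_1=(-1)^aa!\,b!\,\zeta(a+1,1^b),\qquad
\int\ell^aH\omega_0=(-1)^aa!\,\zeta_{a+2},\\
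\int\ell^2\,\Li_2(y)\,\omega_1=2\zeta(3,2),
\end{gather*}
together with the standard values
\begin{gather*}
\zeta(2,1)=\zeta_3,\qquad \zeta(3,1)=\tfrac14\zeta_4,\qquad \zeta(2,1,1,1)=\zeta_5,\\
\zeta(4,1)=\zeta(3,1,1)=2\zeta_5-\zeta_2\zeta_3,\qquad \zeta(3,2)=3\zeta_2\zeta_3-\tfrac{11}2\zeta_5 .
\end{gather*}
We reach $x=e^{i\pi}$ along the path $x=e^{i\pi}y$. On this path,
\[
L=\ell+i\pi,\qquad l_0=\omega_0+\omega_1,\qquad l_1=\omega_1,\qquad dR=\ell(\ell+2i\pi)\,\omega_1 .
\]

\paragraph{The constant $G_0$.}
Near $y=0$ we have $G\to\frac12\zeta_2L^2+G_0$. Integrating \eqref{dG} gives
\[
G\big|_{y=1}=G_0-3\zeta_2^2+\tfrac12\int R\,\omega_0+\int\big(\tfrac12R+2\zeta_2L+\tfrac16L^3-\zeta_3\big)\omega_1 .
\]
The last integrand vanishes at $y=1$. After integration by parts, the two integral terms equal $3\zeta_4-2i\pi\zeta_3$ and $\frac54\zeta_4+2i\pi\zeta_3$. The total is $G_0-\frac{13}4\zeta_4$.

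\paragraph{The constant $D_0$.}
Let $R_1=\frac12\re R$, so that $dR_1=\frac12\ell^2\omega_1$. Then
\[
d\,\re G=(R_1+\zeta_2\ell)\,\omega_0+\big(R_1-\zeta_3+\tfrac16\ell^3-\zeta_2\ell\big)\omega_1 .
\]
Near $y=0$ we have $D\to\frac16\zeta_2L^3+G_0L+D_0$, whose real part has constant term $D_0$. Integrating $dD=G(\omega_0+\omega_1)$ by parts, we find
\begin{align*}
\re D\big|_{y=1}={}&D_0-\int\ell R_1\,\omega_0-\int H(R_1+\zeta_2\ell)\,\omega_0\\
&-\int(\ell+H)\big(R_1-\zeta_3+\tfrac16\ell^3-\zeta_2\ell\big)\omega_1 .
\end{align*}
Including their signs, the three integral terms are $6\zeta_5$, $3\zeta_2\zeta_3-\frac{11}2\zeta_5$ and $-\zeta_2\zeta_3-\frac12\zeta_5$. Their sum is $2\zeta_2\zeta_3$, so $D_0=-2\zeta_2\zeta_3$.

\paragraph{The value of $z$ at $u=0$.}
Put $z_0=z/A^2$, $v_1=(v-2z)/A^2$ and
\[
p=P/A^2=-\e^2(L^2+\pi^2)(1-\e L)+\cO(\e^4).
\]
The system \eqref{zv} becomes
\[
dz_0=\e(2z_0\omega_0-v_1\omega_1),\qquad dv_1=\e\big[(1-g-v_1-4z_0)\omega_0+(v_1+p)\omega_1\big],
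\]
with $z_0=0$ at $y=0$ and $v_1=0$ at $y=1$. Let $b_0,b_1$ solve the adjoint system
\[
db_0=\e(4b_1-2b_0)\omega_0,\qquad db_1=\e\big[b_1\omega_0+(b_0-b_1)\omega_1\big],
\]
with $b_0\sim y^{-2\e}$ and $b_1\to0$ at $y=0$. Then
\[
b_0(1)=1+\cO(\e^2),\qquad b_1=\e H+\e^2\big(3\Li_2(y)-2\ell H-\tfrac12H^2\big)+\dots,
\]
and
\[
d(b_0z_0+b_1v_1)=\e\,b_1\big[(1-g)\omega_0+p\,\omega_1\big].
\]
Integrating from $y=0$ to $y=1$ gives, at $y=1$,
\begin{align*}
z_0^{[4]}&=-\int H\big[2\zeta_2\omega_0+\ell(\ell+2i\pi)\omega_1\big]=-\tfrac{11}2\zeta_4+2i\pi\zeta_3,\\
\re z_0^{[5]}&=\int H\big[2\zeta_3\omega_0+(\ell^3-12\zeta_2\ell)\omega_1\big]-\int b_1^{[2]}\big[2\zeta_2\omega_0+\ell^2\omega_1\big]\\
&=(20\zeta_2\zeta_3-12\zeta_5)-(16\zeta_2\zeta_3-13\zeta_5)=\zeta_5+4\zeta_2\zeta_3 .
\end{align*}
Since $z/AB=e^{i\pi\e}z_0$ at this point, the value quoted in Section 6.3 follows.

\paragraph{The Regge slope.}
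Here we set $y=\theta$ instead, so that $L=\ell+H$, $l_0=\omega_0$ and $l_1=-\omega_1$. Integrating $dD=G\,\omega_0$ by parts gives
\begin{align*}
D(1)&=D_0-\tfrac14\int\ell^2(L^2+\pi^2)\,\omega_1-\zeta_2\int\ell H\,\omega_0+\int\ell\big(\tfrac16L^3+\zeta_2L-\zeta_3\big)\omega_1\\
&=-2\zeta_2\zeta_3-(2\zeta_5+5\zeta_2\zeta_3)+\zeta_2\zeta_3+(\zeta_5+3\zeta_2\zeta_3)\\
&=-\zeta_5-3\zeta_2\zeta_3 .
\end{align*}

\begin{thebibliography}{99}

\bibitem{am} L.~F.~Alday and J.~Maldacena, ``Gluon scattering amplitudes at strong coupling,'' arXiv:0705.0303.

\bibitem{dks} J.~M.~Drummond, G.~P.~Korchemsky and E.~Sokatchev, ``Conformal properties of four-gluon planar amplitudes and Wilson loops,'' arXiv:0707.0243.

\bibitem{bht} A.~Brandhuber, P.~Heslop and G.~Travaglini, ``MHV amplitudes in $\mathcal N=4$ super Yang-Mills and Wilson loops,'' arXiv:0707.1153.

\bibitem{dhks4} J.~M.~Drummond, J.~Henn, G.~P.~Korchemsky and E.~Sokatchev, ``On planar gluon amplitudes/Wilson loops duality,'' arXiv:0709.2368.

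\bibitem{dhks5} J.~M.~Drummond, J.~Henn, G.~P.~Korchemsky and E.~Sokatchev, ``Conformal Ward identities for Wilson loops and a test of the duality with gluon amplitudes,'' arXiv:0712.1223.

\bibitem{six} Z.~Bern et al., arXiv:0803.1465; J.~M.~Drummond, J.~Henn, G.~P.~Korchemsky and E.~Sokatchev, arXiv:0803.1466.

\bibitem{integrand} L.~Mason and D.~Skinner, arXiv:1009.2225; S.~Caron-Huot, arXiv:1010.1167.

\bibitem{surprise} A.~Brandhuber, P.~Heslop, P.~Katsaroumpas, D.~Nguyen, B.~Spence, M.~Spradlin and G.~Travaglini, ``A surprise in the amplitude/Wilson loop duality,'' arXiv:1004.2855.

\bibitem{smirnov} V.~A.~Smirnov, ``Analytical result for dimensionally regularized massless on-shell double box,'' hep-ph/9905323.

\bibitem{bds} Z.~Bern, L.~J.~Dixon and V.~A.~Smirnov, ``Iteration of planar amplitudes in maximally supersymmetric Yang-Mills theory at three loops and beyond,'' hep-th/0505205.

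\bibitem{henn} J.~M.~Henn, ``Multiloop integrals in dimensional regularization made simple,'' arXiv:1304.1806.

\bibitem{bargiela} P.~Bargie{\l}a, ``Massless planar double box Feynman integral in closed form,'' arXiv:2612.37797.

\bibitem{mc} T.~Mertens and I.~Cherednikov, ``On geometric scaling of light-like Wilson polygons: higher orders in $\alpha_s$,'' arXiv:1404.6713.

\bibitem{abhkst} C.~Anastasiou, A.~Brandhuber, P.~Heslop, V.~V.~Khoze, B.~Spence and G.~Travaglini, ``Two-loop polygon Wilson loops in $\mathcal N=4$ SYM,'' arXiv:0902.2245.

\bibitem{abdk} C.~Anastasiou, Z.~Bern, L.~J.~Dixon and D.~A.~Kosower, ``Planar amplitudes in maximally supersymmetric Yang-Mills theory,'' hep-th/0309040.

\bibitem{rv} E.~Remiddi and J.~A.~M.~Vermaseren, ``Harmonic polylogarithms,'' hep-ph/9905237.

\bibitem{bry} Z.~Bern, J.~S.~Rozowsky and B.~Yan, ``Two-loop four-gluon amplitudes in $\mathcal N=4$ super-Yang-Mills,'' hep-ph/9702424.

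\bibitem{dt} A.~I.~Davydychev and J.~B.~Tausk, ``A magic connection between massive and massless diagrams,'' hep-ph/9504431.

\bibitem{kosower} D.~A.~Kosower, ``All-order collinear behavior in gauge theories,'' hep-ph/9901201.

\end{thebibliography}

\end{document}
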